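# Threshold and yield of vortex creation by Bragg reflection of a Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove from the two-dimensional Gross-Pitaevskii equation that Bragg reflection turns an accelerated condensate in an optical lattice into a chain of vortices and antivortices. The proof applies to weak interactions in a waveguide whose level spacing matches the width of the lowest band. One reflection suffices at arbitrarily low density, provided that $g^{3/2}$ exceeds an explicit multiple of $F\ln(1/\delta)$. Here $g$ is the interaction strength, $F$ the force and $\delta$ the size of the initial perturbation. Below this threshold, we find the number of reflections required. We also obtain the fraction of atoms converted, the resulting damping, and a protocol whose vortices last for all time.

---

Atoms accelerated through an optical lattice perform Bloch oscillations, reversing direction by Bragg reflection at the top of the lowest band [1,2]. Scott *et al.* [3] found in simulations that the standing wave formed at reflection can break a condensate into solitons and vortices. They argued that the first reflection does so when the soliton width is no larger than the lattice period, and that more dilute clouds need several reflections. Later simulations showed that the force also matters, with slower reflections being more disruptive [4,5]. Bogoliubov theory locates the dynamical instabilities of Bloch waves [6,7], and resonant transfer of atoms to transverse modes is a known decay channel [8]. For one-dimensional tight-binding chains, the critical force is roughly proportional to the density [9]. Rigorous nonlinear adiabatic theorems [10] concern states that follow the drive. To our knowledge, none of this work proves that Bragg reflection creates vortices, or derives when they appear and how many atoms take part.

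In this Letter, we answer these questions for the continuum equation in a resonant weak-coupling limit, following the condensate from its ground state into the fully nonlinear regime. The soliton width diverges in this limit, yet the first reflection can still create vortices. We use two familiar ideas: that vortices arise from superpositions of low-lying modes [11], and that a slow sweep delays a bifurcation and produces a jump in action [12]. The estimates that connect these ideas to the Gross-Pitaevskii equation are derived below.

We set $\hbar$, twice the atomic mass, and the lattice period equal to 1. The condensate occupies a ring of an even number $M$ of periods of a smooth potential $V(x)$. It is harmonically confined along $y$ and feels a constant force $F$. After removing a factor $e^{ikx}$, with $k=Ft$, its wavefunction obeys

$$i\partial_t\psi=H\psi+g|\psi|^2\psi,\qquad H=(-i\partial_x+k)^2+V(x)-\partial_y^2+\tfrac14\omega^2y^2-\tfrac12\omega .\tag{1}$$

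Spatial integrals are divided by $M$, and the ground state has $\int|\psi|^2=1$. Thus $g>0$ is proportional to the number of atoms per site.

Let $E(k)$ be the lowest band, $\Gamma=E(\pi)-E(0)$ its width, and $\varphi_k$ its Bloch functions. We make two assumptions.

- **(A1)** The first band gap exceeds $\Gamma$.
- **(A2)** For each $q\in(2\pi/M)\mathbb Z$ with $q\not\equiv0,\pi$, the function $E(k+q)+E(k-q)-2E(k)$ has only simple zeros.

Condition (A2) is empty for $M=2$. It holds for a cosine band, and hence for sufficiently deep sinusoidal lattices. Call a function *glide symmetric* if it is invariant under $(x,y)\to(x+1,-y)$. For glide-symmetric initial data, an open first gap can replace both assumptions.

We use the following standard facts [13]. The band is analytic, $E'>0$ on $(0,\pi)$, and $E''(0)>0>E''(\pi)$. The function $\varphi_0$ is positive, while $\varphi_\pi$ is real with one simple node per period.

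The lowest-band eigenfunctions of $H$ are $e^{-ikx}\varphi_{k+q}(x)u_l(y)$, with energies $E(k+q)+l\omega$. Here $u_l$ are the oscillator states, and $u_1=\sqrt\omega\,yu_0$. We label these modes $(q,l)$ and fix their phases by parallel transport in $k$. The two that matter most are $e_a=(0,0)$ and $e_b=(\pi,1)$. At $k=\pi$ we take them to be $e^{-i\pi x}\varphi_\pi u_0$ and $e^{-i\pi x}\varphi_0u_1$. Both acquire the same geometric phase per Bloch period, so they have this form, up to a common phase, at every Bragg point $k_j=(2j-1)\pi$.

Using their values at $k=\pi$ and $\omega=\Gamma$, define the positive constants

$$I=\int|e_a|^4,\quad K=\int|e_a|^2|e_b|^2,\quad \beta=\tfrac12\int\left(|e_a|^2-|e_b|^2\right)^2,\quad \gamma=\tfrac12\left[E''(0)-E''(\pi)\right].$$

We tune the waveguide to $\omega=\Gamma+g(I-K-\mu_0)$, for any fixed $\mu_0$ with $0<\mu_0<\min(K,\beta)$. Near a Bragg point we use the slow time $\tau=(k-k_j)\sqrt{\gamma/g}$. With $\tau_0=\sqrt{\mu_0}$, put

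$$\mu=\mu_0-\tau^2,\qquad \lambda=\sqrt{\mu(2K-\mu)},\qquad G=\int_{-\tau_0}^{\tau_0}\lambda\,d\tau,\qquad \Lambda=\frac{g^{3/2}}{F\sqrt\gamma}.\tag{2}$$

Let $\|f\|_n$ be the $L^2$ norm of $(1-\partial_x^2-\partial_y^2+y^2)^{n/2}f$, and write $\|f\|=\|f\|_3$. This last norm controls products, and bounds $f$ and $\nabla f$ pointwise.

The initial state is $\Phi+\delta e^{i\alpha}\chi$. Here $\Phi$ is the ground state at $F=0$, which equals $e_a+O(g)$ up to a phase. The seed $\chi$ is any fixed function of finite norm with nonzero overlap with $e_b$. We let $g\to0$ with

$$\Lambda\gg\ln(1/g)\gg\ln\Lambda,\qquad \ln(1/\delta)=\ell\Lambda ,\tag{3}$$

where $\ell>0$ is fixed and is not a multiple of $G/2$. Define $N$ and $\tau_*\in(-\tau_0,\tau_0)$ by

$$N=\lceil \ell/G\rceil,\qquad (N-1)G+\int_{-\tau_0}^{\tau_*}\lambda\,d\tau=\ell,\tag{4}$$

and let $\mu_*=\mu_0-\tau_*^2$.

Finally, let $a$ and $b$ be the amplitudes of $e_a$ and $e_b$ in $\psi$. Set $p=|b|^2/(|a|^2+|b|^2)$, $\theta=\arg(b/a)$ and $\zeta=\xi+i\eta=\sqrt p\,e^{i\theta}$, and define

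$$h=-\mu p+\beta p^2+2Kp(1-p)\cos^2\theta,\tag{5}$$

$$P(\mu)=\frac2\pi\int_0^{\arcsin\sqrt{\mu/2K}}\frac{\mu-2K\sin^2\phi}{\beta-2K\sin^2\phi}\,d\phi .\tag{6}$$

**Theorem.** *In the limit (3), the following hold.*

*(a) Until any fixed $\tau<\tau_*$ at the $N$th reflection, $\psi$ stays within $g^{4/5}$ of $e_a$, up to a phase. It has no zeros in any fixed strip $|y|\le y_0$, except possibly when $k$ is within $g^{3/4}$ of a Bragg point.*

*For the remaining statements, exclude a set of $\alpha$ of measure $O(1/\Lambda)$. If $N\ge2$, also exclude a fraction $O(1/\Lambda)$ of each unit interval of $1/F$. At the $N$th reflection, let $\tau$ range over a compact subset of $(\tau_*,\infty)$ if $\tau_*>0$, or of $(\tau_*,|\tau_*|)$ if $\tau_*<0$. If $\chi$ is not glide symmetric, also require $\tau<\tau_*+c_1\ell$, where $c_1>0$ is independent of $\ell$.*

*(b) We have $\psi=ae_a+be_b+O(g^{2/3})$, with $p$ bounded away from 0 and 1. The region of the unit disc where $h\le h(\zeta)$ has area $\pi P(\mu_*)+o(1)$. In particular, if $\tau_*>0$, then $p=P(\mu_*)+O(\tau^{-2})+o(1)$ for large $\tau$.*

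*(c) For fixed $\tau\neq0$ and large fixed $y_0$, the strips $0<y<y_0$ and $-y_0<y<0$ each contain $M/2$ net quanta of circulation, with opposite signs. Whenever $\eta$ is bounded away from zero, the zeros in $|y|\le y_0$ are exactly $M$ singly quantized vortices of alternating sign. One lies near each node of $\varphi_\pi$ on the axis. If $\tau_*<0$, this is so throughout, with fixed signs.*

*(d) Suppose that $\tau_*<0$, that $\chi$ is glide symmetric, and that the force is removed at $k=k_N$. Then at every later time, a small loop around each of these $M$ points carries the same circulation $\pm2\pi$.*

Equation (4) gives the threshold and the number of reflections. At fixed $\mu_0$,

$$g_c=\left[\frac{\sqrt\gamma\,F\ln(1/\delta)}{G}\right]^{2/3},\qquad N=\left\lceil (g_c/g)^{3/2}\right\rceil .\tag{7}$$

The first reflection creates the chain if $g>g_c$, and does not if $g<g_c$.

We begin the proof with two general estimates. Constants $c,C>0$ may change from line to line. We write $X\lesssim Y$ for $X\le C\Lambda^CY$, and $X\approx Y$ when both $X\lesssim Y$ and $Y\lesssim X$. By (3), powers of $\Lambda$ are negligible against powers of $g$, and $e^{-c\Lambda}$ is smaller than every power of $g$. Note that $F\approx g^{3/2}$. Local existence and the bounds below give existence over the times considered.

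Put $A=H-E(k)$. It preserves three orthogonal sectors:

- $\mathcal E$, the functions of period 1 in $x$ that are even in $y$;
- $\mathcal O$, the functions that change sign under $x\to x+1$ and are odd in $y$;
- $\mathcal N$, the orthogonal complement of both.

The nonlinearity preserves $\mathcal E$ and the glide-symmetric space $\mathcal E\oplus\mathcal O$. Below, $Q$ is a spectral projector of $A$, smooth in $k$, that omits finitely many modes from one or more sectors. We also write $Bu=B_1u+B_2\bar u$, with $B_1$ real. The smooth functions $B_1,B_2$ are $O(g)$ and their time derivatives are $O(g^2)$, in each case together with their spatial derivatives.

**Lemma 1.** *Suppose that $A\ge c$ on the range of $Q$. If $r=Qr$ solves $iQ\dot r=Q(A+B)r+f$, then over times $O(1/F)$,*

$$\|r(t)\|\le C\|r(t')\|+C\int_{t'}^t\|f\| .$$

*Proof.* The operator $L=Q(A+B)Q$ is symmetric and positive for the real inner product $(u,v)=\mathrm{Re}\int\bar uv$. Put $v=-iLr$ and $J=(v,Lv)$. By elliptic regularity, $J$ is comparable to $\|r\|^2$. We have $\dot r=v-if+\dot Qr$ and $(Lv,-iLv)=0$, so only terms containing $\dot L$, $\dot Q$ or $f$ contribute to $\dot J$. Since $\partial_kH$ is of first order,

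$$|\dot J|\le C(F+g^2)J+C\|f\|\sqrt J.$$

Gronwall's inequality finishes the proof, because $g^2/F\to0$. ∎

**Lemma 2.** *Let $i\dot w=(A+B)w$, where $B$ depends on time only through $k$. Write $w=\sum w_je_j+r$, where $r=Qr$ and the $e_j$ are lowest-band modes with $Ae_j=\varepsilon_je_j$. Suppose that $A\pm\varepsilon_j$ have uniformly bounded inverses on the range of $Q$. Then a change of variables of relative size $O(g)$ removes the coupling between the $w_j$ and $r$, leaving errors $O(g^2\|w\|)$.*

*Proof.* This is a Schrieffer-Wolff transformation [14]. Let $\sigma_j=Q(B_1e_j-iF\partial_ke_j)$ and $\sigma_j'=QB_2\bar e_j$. The coupling terms are $\sum(w_j\sigma_j+\bar w_j\sigma_j')$ in the equation for $r$, and $\langle\sigma_j,r\rangle+\langle r,\sigma_j'\rangle$ in that for $w_j$. With $f_j=(A-\varepsilon_j)^{-1}\sigma_j$ and $f_j'=(A+\varepsilon_j)^{-1}\sigma_j'$, set

$$\tilde r=r+\sum(w_jf_j+\bar w_jf_j'),\qquad \tilde w_j=w_j-\langle f_j,r\rangle+\langle r,f_j'\rangle .$$

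On differentiation, the coupling terms cancel. What remains is of order $g^2$ or $gF$. ∎

We now calculate how Bragg reflection amplifies the seed. Linearizing Eq. (1) about $e_a$ gives $i\dot w=(A+B)w$, with

$$Bw=g\left(2|e_a|^2w+e_a^2\bar w-w\textstyle\int|e_a|^4\right).\tag{8}$$

The lowest mode of $\mathcal O$ is $e_b$, with energy $\Delta=\omega+E(k+\pi)-E(k)\ge-Cg$. All other levels of $\mathcal O$ are higher by at least $c$. Lemma 2 therefore isolates the equation

$$i\dot b=\Omega b+\kappa\bar b,\qquad \Omega=\Delta+g\int\left(2|e_a|^2|e_b|^2-|e_a|^4\right),\qquad \kappa=g\int e_a^2\bar e_b^2 .\tag{9}$$

Its coefficients are $2\pi$-periodic in $k$ and independent of $F$.

Near a Bragg point, $\Delta=\omega-\Gamma+\gamma(k-k_j)^2+O((k-k_j)^4)$. Inside the *windows* $|\tau|\le\tau_0+1$, we thus have $\Omega=g(K-\mu)$ and $\kappa=gK$ up to $O(g^{3/2})$. We drop these remainders from Eq. (9) and count them later as errors. Outside the windows, $|\kappa|\le(1-c)\Omega$ and $\Omega\ge c[g+(k-k_j)^2]$, with $k_j$ the nearest Bragg point.

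Let $S(t)=\Lambda\int\lambda\,d\tau$, summed over all intervals with $\mu>0$ up to time $t$. We claim that the propagator of Eq. (9) from $t'$ to $t$ has norm $\lesssim e^{S(t)-S(t')}$.

Outside the windows, and wherever $\mu\le-1/\Lambda$, the form

$$W=|b|^2+\mathrm{Re}(\bar\kappa b^2)/\Omega$$

is positive, with $W\approx|b|^2$. It obeys $\dot W=\mathrm{Re}[b^2\,d(\bar\kappa/\Omega)/dt]$. Hence $\ln W$ changes by at most $\int|d(\kappa/\Omega)|/(1-|\kappa|/\Omega)$, which is $O(1)$ outside the windows and $O(\ln\Lambda)$ inside.

Within a window, let a prime denote $d/d(gt)$, so that $\tau'=1/\Lambda$. Writing $b=\xi+i\eta$ in this linear problem,

$$\xi'=-\mu\eta,\qquad \eta'=-(2K-\mu)\xi .\tag{10}$$

The intervals where $|\mu|\le1/\Lambda$ last $O(1)$ in $gt$, and so contribute bounded factors. For $\mu\ge1/\Lambda$, the variables $Z_\pm=\sqrt\mu\,\eta\mp\sqrt{2K-\mu}\,\xi$ satisfy

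$$Z_\pm'=\pm\lambda Z_\pm+O\left(|Z|\,|\mu'|/\mu\right).$$

The integral of $|\mu'|/\mu$ is $O(\ln\Lambda)$, which proves the claim.

This gain is attained. Within the first Bloch period, let $u$ and $v$ be the solutions of Eq. (9) that equal $i$ at $\tau=-\tau_0$ and $\tau=\tau_0$, respectively. While $\mu\ge0$, the quadrant $\xi\le0\le\eta$ is invariant, and there $|Z_-|\le Z_+$. It follows that $|u|\approx e^{S}$. Reversing time gives $|v|\approx e^{\Lambda G-S}$.

The Wronskian $\mathrm{Im}(\bar vb)$ of two solutions is constant. So if $b(0)$ makes an angle of at least $1/\Lambda$ with the line through $v(0)$, then $|b|\gtrsim|b(0)|e^{S}$ throughout the period. This condition excludes a set of $\alpha$ of measure $O(1/\Lambda)$. The Wronskian with $u$ then shows that, at $k=2\pi$, the lines through $b$ and $u$ agree to within an angle $\lesssim e^{-2\Lambda G}$. The argument therefore repeats in each period, provided that the lines through $u(k=2\pi)$ and $v(k=0)$ differ by at least $2/\Lambda$.

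To check this proviso, put $\nu=1/F$ and use $k$ as the independent variable. Equation (9) gives $\partial_k\,\mathrm{Im}(\bar b\,\partial_\nu b)=-\Omega W$. Consequently,

$$\partial_\nu\arg u(2\pi)=-\int_{\tau=-\tau_0}^{k=2\pi}\frac{\Omega W[u]}{|u(2\pi)|^2}\,dk,\qquad \partial_\nu\arg v(0)=\int_{k=0}^{\tau=\tau_0}\frac{\Omega W[v]}{|v(0)|^2}\,dk .$$

In each integral, the window contributes $\lesssim g^{3/2}$ in modulus, and the rest lies between two positive constants. The relative angle thus turns monotonically with $\nu$, at a rate between $c$ and $C$. The proviso fails on a fraction $O(1/\Lambda)$ of each unit interval. Outside the two excluded sets, the solution $b_0$ of Eq. (9) that starts from the seed obeys

$$|b_0(t)|\approx m(t),\qquad m(t)=\delta e^{S(t)}.\tag{11}$$

The upper bound needs no exclusions.

We next show that no mode in $\mathcal N$ competes with $e_b$: the linearized propagator on $\mathcal N$ is bounded for $k\le2\pi N$. Divide this range into finitely many intervals. On each, choose a cutoff that avoids the spectrum of $A$, exceeds $\Gamma$, and lies below both $2\Gamma$ and the first gap. This is possible by (A1). Since $A\ge-\Gamma$, Lemma 2 decouples the modes above the cutoff, and Lemma 1 bounds them.

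Finitely many lowest-band modes remain. Their total population changes only through the matrix elements $(B_2)_{ij}$, which link modes $(q,l)$ and $(-q,l')$ with $l+l'$ even. The detuning of such a pair is

$$D_{ij}=E(k+q)+E(k-q)-2E(k)+(l+l')\omega .$$

Wherever all these detunings exceed $g^{3/4}$ in modulus, use the modified population

$$\sum|w_j|^2+2\,\mathrm{Re}\sum\overline{(B_2)_{ij}}\,w_iw_j/D_{ij}.$$

The terms of order $g$ in its derivative cancel. Its logarithm changes at a rate at most $C\sum(g^2/|D_{ij}|+gF/D_{ij}^2)$. Near a simple zero of $D_{ij}$, this integrates to $o(1)$. The omitted interval around that zero lasts $O(g^{3/4}/F)$. The growth rate there is $O(g)$, so it also contributes $o(1)$.

For $l+l'=0$, all zeros are simple. This follows from (A2), or from $E'>0$ on $(0,\pi)$ when $q=\pi$. For $l+l'\ge2$, the bounds $E(0)\le E\le E(\pi)$ keep $D_{ij}$ positive and away from zero, unless $q=\pi$, $l+l'=2$ and $k$ is near a Bragg point. In $\mathcal N$, this leaves only the pair $(\pi,0)$, $(\pi,2)$. Call their amplitudes $w_1,w_2$.

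Near the Bragg point, their other couplings have frequencies close to $\pm2\Gamma$, and are removed as in Lemma 2. This leaves

$$i\dot w_1=\Omega_1w_1+\hat\kappa\bar w_2,\qquad i\dot w_2=\Omega_2w_2+\hat\kappa\bar w_1.$$

In units of $\int u_0^4\,dy$, the integrals of $u_0^2u_1^2$, $u_0^2u_2^2$ and $u_0^3u_2$ are $1/2$, $3/8$ and $-1/\sqrt8$. At the Bragg point, therefore, to leading order

$$\hat\Omega\equiv\tfrac12(\Omega_1+\Omega_2)=g\left(\tfrac74K-\mu_0\right)>\tfrac34gK,\qquad |\hat\kappa|=gK/\sqrt2 .$$

Since $3/4>1/\sqrt2$, we have $|\hat\kappa|\le(1-c)\hat\Omega$ in a fixed neighborhood of $k_j$. The form $|w_1|^2+|w_2|^2+2\,\mathrm{Re}(\overline{\hat\kappa}w_1w_2)/\hat\Omega$ is then positive definite. As with $W$, it changes only through $\hat\kappa/\hat\Omega$, whose total variation is bounded. This completes the bound on $\mathcal N$.

We now return to the nonlinear equation, up to the time $t_1$ at which $m=g^{1/2}$. By Eq. (4), this time corresponds to $\tau=\tau_*-o(1)$ at the $N$th reflection. Write

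$$\psi=e^{-i\vartheta}(ae_a+r_e+w),\qquad w=be_b+r_o+w_n,$$

with $a>0$. The remainders $r_e\in\mathcal E$ and $r_o\in\mathcal O$ are orthogonal to $e_a$ and $e_b$, and $w_n\in\mathcal N$. We assume

$$\|r_e\|\le g^{4/5},\qquad \|w\|\le g^{-1/20}m,\tag{12}$$

and show that both bounds improve, so that they hold until $t_1$.

Conservation of atom number gives $a=1+O(\|r_e\|^2+\|w\|^2+\delta)$. Projecting Eq. (1) on $e_a$ gives

$$\dot\vartheta=E+g\textstyle\int|e_a|^4+O\left(g(\|r_e\|+\|w\|^2+\delta)\right).$$

By symmetry, no term linear in $w$ enters the equation in $\mathcal E$. With $B$ as in Eq. (8) and $L=Q(A+B)Q$, that equation reads

$$iQ\dot r_e=Lr_e+\sigma+O\left(g(\|r_e\|^2+\|w\|^2+\delta)\right),\qquad \sigma=gQ|e_a|^2e_a-iF\partial_ke_a .$$

The function $L^{-1}\sigma$ is $O(g)$, with time derivative $O(gF)$. Also, $g\int_0^{t_1}m^n\,dt\le Cg^{n/2}$ for $n=1,2$. Indeed, $m$ grows at a rate at least $cg$ over a final fixed interval of $\tau$, and is below $e^{-c\Lambda}$ before it. Lemma 1, applied to $r_e+L^{-1}\sigma$, now gives $\|r_e\|\lesssim g^{9/10}$.

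The equation for $w$ is the linearized one, with an error $O(\rho\|w\|)$. Here $\rho=g(g+\|r_e\|+\|w\|)$, plus $g^{3/2}$ inside the windows, so that $\int\rho\,dt\lesssim g^{3/10}$. The error in the equation for $w_n$ is $O(\rho\|w_n\|)$, because the nonlinearity preserves glide symmetry. Duhamel's formula, the two lemmas and the propagator bounds yield

$$|b-b_0|\lesssim g^{1/4}m,\qquad \|r_o\|\lesssim\delta+g^{1/4}m,\qquad \|w_n\|\le C\delta .\tag{13}$$

Thus $\|w\|\lesssim m$, and (12) is improved.

The Bloch function $\varphi_k$ carries the constant current $E'(k)$, so $|\varphi_k|\ge c|k-k_j|$ near $k_j$, and it has no zeros elsewhere. Together with the bounds just obtained, this proves (a).

We also need the direction of $\zeta$ at $t_1$. For solutions of Eq. (10) near $\tau_*$, the quantity $Y=-\xi\eta$ obeys

$$Y'=\mu\eta^2+(2K-\mu)\xi^2\ge c|b|^2,$$

while $|(|b|^2)'|\le C|b|^2$. Integrate from the time when $m=g$, and use Eqs. (11) and (13). The result for the true solution is

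$$Y(t_1)\gtrsim g,\qquad p(t_1)\lesssim g.\tag{14}$$

We now follow the instability through saturation. In a frame rotating at frequency $E(k)$, write $\psi=z+r+w_n$, where $z=ae_a+be_b$ and $r$ is glide symmetric. For bounded $\tau$ we have $\Delta=O(g)$, so $\dot a$ and $\dot b$ are $O(g)$. The remainder obeys

$$iQ\dot r=Q(A+B)r+\sigma+O(g\|r\|^2+g\|w_n\|),$$

where now

$$Br=g(2|z|^2r+z^2\bar r),\qquad \sigma=gQ|z|^2z-iF(a\partial_ke_a+b\partial_ke_b).$$

Since $\sigma=O(g)$ and $\dot\sigma=O(g^2)$, we may apply Lemma 1 to $r+A^{-1}\sigma$. Over a time $O(\Lambda/g)$, it preserves the bound $\|r\|\lesssim g^{3/4}$ that holds at $t_1$, as long as $w_n$ is negligible.

For glide-symmetric seeds, $w_n=0$. Otherwise, its equation is homogeneous, and Gronwall's inequality gives $\|w_n\|\le C\delta e^{Cg(t-t_1)}$. This is at most $e^{-\ell\Lambda/2}$ for $\tau<\tau_*+c_1\ell$, with a suitable $c_1$.

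Up to errors $O(g\|r\|+g\|w_n\|)$, the amplitudes $a,b$ follow the Hamiltonian $\Delta|b|^2+\frac g2\int|z|^4$. On expansion, this equals $g(h+I/2)$, with errors $O(g^{3/2})$ in its coefficients. As long as $p$ stays away from 1, we obtain

$$i\zeta'=\partial h/\partial\bar\zeta+R,\qquad |R|\lesssim g^{1/2}|\zeta|+g^{3/4}.\tag{15}$$

The level sets of $h$ are simple. Along each ray, $h$ is quadratic in $p$, and runs from 0 at the origin to $\beta-\mu>0$ at $p=1$. Each level between these values is therefore a single regular closed curve. For $\mu>0$, the set $h<0$ is

$$p<\frac{\mu-2K\cos^2\theta}{\beta-2K\cos^2\theta},\qquad 2K\cos^2\theta<\mu .$$

It consists of two congruent wells that avoid the line $\eta=0$, and their only critical points are their minima. Their total area is $\pi P(\mu)$, which increases strictly with $\mu$. Finally, the identity

$$h-(\beta-\mu)=(1-p)\left(\mu-\beta-\beta p+2Kp\cos^2\theta\right)\tag{16}$$

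shows that the region $h<\beta-\mu$ grows as $\mu$ decreases.

The orbit starts close to the separatrix $h=0$, and we must show that it leaves promptly. For $\tau$ near $\tau_*\neq0$ and $p\gtrsim g$, Eq. (15) gives

$$h'=\left(2\tau/\Lambda+O(g^{1/5})\right)p .\tag{17}$$

Hence $h$ moves monotonically, in the direction of the sign of $\tau_*$.

Inside a sufficiently small fixed disc about the origin, we also have $Y'\ge cp$, while $p\ge2|Y|$. A stay in this disc during which $p\ge p_{\min}$ therefore lasts at most $C\ln(1/p_{\min})$, in units of $1/g$. By Eq. (14), $Y$ starts positive, so $p\gtrsim g$ persists during the first stay. The orbit thus first leaves the disc after a time $O(\ln(1/g))=o(\Lambda)$.

Each visit to the exterior keeps $p\ge c$ for a time at least $c$, and changes $h$ by at least $c/\Lambda$. After the first visit, $h$ has the sign of $\tau_*$, and $p\ge c|h|\ge c/\Lambda$. Equation (17) therefore remains valid. From then on, $|h|$ gains at least $c/\Lambda$ in every interval of length $C\ln(1/|h|)$. Summing over these intervals, $|h|$ reaches any small fixed $\epsilon$ at

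$$\tau=\tau_*+O(\epsilon\ln(1/\epsilon))+o(1).$$

At that moment, the area of $\{h\le h(\zeta)\}$ differs from $\pi P(\mu_*)$ by an amount that vanishes with $\epsilon$.

We can now use the classical adiabatic theorem [15]. On a compact family of regular closed orbits, the action has an $O(1/\Lambda)$ correction after which its derivative is $O(\Lambda^{-2}+|R|)$. Over times $O(\Lambda)$, the enclosed area therefore changes by $O(1/\Lambda+\Lambda\sup|R|)=o(1)$. It remains to check that the orbits of constant area stay regular.

- If $\tau_*<0$, the orbit is trapped in one well. The wells are larger than at capture until $\tau$ approaches $|\tau_*|$, so it remains trapped over the stated range.
- If $\tau_*>0$, the orbit surrounds both wells. These shrink as $\tau$ increases, while the region $h<\beta-\mu$ grows by Eq. (16). The orbit stays strictly between the levels 0 and $\beta-\mu$.

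In both cases, $p$ stays away from 0 and 1. Letting $g\to0$ and then $\epsilon\to0$ gives the area law. For large $\tau$, we have $h=|\mu|p+O(1)$, so the level curves are circles up to $O(\tau^{-2})$. This proves (b).

We now locate the vortices. Near the Bragg point, (b) gives

$$e^{ikx}\psi=u_0(y)\left[a\varphi_k(x)+b\sqrt\omega\,y\,\varphi_{k+\pi}(x)\right]+O(g^{2/3}),\tag{18}$$

uniformly together with first derivatives. For $|k|<\pi$, the phase of $\varphi_k$ advances by exactly $k$ per period. This follows by continuity from $k=0$, since $\varphi_k$ has no zeros.

On the axis, the first term in Eq. (18) has modulus at least $cg^{1/2}|\tau|$, and dominates the error. The phase advance around the ring is then $M(k-k_N)\pm\pi M$, with the upper sign for $\tau<0$. On the lines $y=\pm y_0$, the second term dominates, and the advance is $M(k-k_N)$. The difference $\pm\pi M$ amounts to $M/2$ quanta in each half-strip, with opposite signs.

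After division by $au_0$, Eq. (18) approaches $\varphi_\pi+(b/a)\sqrt\omega\,y\varphi_0$ in $C^1$ on the strip. If $\eta\ne0$, this function vanishes only where $y=0$ and $\varphi_\pi=0$. Its Jacobian there is $\sqrt\omega\,\varphi_0\,\partial_x\varphi_\pi\,\mathrm{Im}(b/a)$, which is nonzero and alternates in sign from node to node. Such zeros are stable under $C^1$ perturbations. For $\tau_*<0$, we have $h\le-c$, which keeps $\eta$ away from zero. This proves (c).

For $\tau_*>0$, the phase $\theta$ rotates. Each time $\eta$ passes through zero, the limiting wavefunction is real, with the zigzag nodal line of a bent dark soliton. The condensate therefore alternates between this soliton and the vortex chain.

To prove (d), note that once the force is removed, Eq. (1) conserves glide symmetry, atom number, and the energy $\langle\psi,A\psi\rangle+\frac g2\int|\psi|^4$. The solution is global by the standard two-dimensional argument [16]. At switch-off, the energy is $g[h_0+I/2+o(1)]$, with $h_0\le-c$. By convexity of $\int|\psi|^4$, at any later time it is at least

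$$g\left[h(\zeta)+I/2-o(1)\right]+c\|r\|_1^2-Cg\|r\|_1 .$$

Hence $\|r\|_1^2\le Cg$ and $h(\zeta)\le h_0+o(1)$ for all time, so $\zeta$ never leaves its well. By Fubini's theorem, each node is surrounded by a circle, with radius in a small fixed range, on which $r$ is small in $H^1$ and hence uniformly small. On that circle, $\psi$ has the winding number of $z$. This completes the proof. ∎

The theorem also quantifies damping and lateral expansion. The mean velocity is $\langle\psi,\partial_kH\psi\rangle=(1-p)E'(k)+pE'(k+\pi)+O(g^{2/3})$. For fixed $\tau\ne0$, it follows that

$$\frac{\langle v_x\rangle}{E'(k)}=1-p\left(1+\frac{E''(0)}{|E''(\pi)|}\right)+o(1),\qquad \omega\langle y^2\rangle=1+2p+o(1).\tag{19}$$

For $\tau_*>0$ and large $\tau$, the population $p$ is given by Eq. (6). In the deep-lattice limit, $\beta=3K/4$ and $E''(0)=|E''(\pi)|$. The yield $P$ then ranges up to $(2/\pi)\arcsin\sqrt{3/8}\simeq0.42$. A single reflection can thus reduce the outgoing velocity to about 16% of its single-particle value.

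In summary, we have proved that Bragg reflection creates a macroscopic vortex-antivortex chain from a slightly perturbed ground state. Equation (7) gives the threshold and the number of reflections, and Eqs. (6) and (19) give the yield and the damping. The soliton width is of order $g^{-1/2}$ lattice periods here, so matching it to the period, as proposed in Ref. [3], is not necessary for vortex creation at the first reflection.

The results are asymptotic and mean-field, and assume a fixed ring, a constant force and a resonant waveguide. For the 10 peV band of Ref. [3], resonance requires $\omega\simeq2\pi\times2.4$ kHz, so they do not cover the weakly confined clouds simulated there. We have not treated the motion beyond the stated range of $\tau$ with the force still on.

---

[1] M. Ben Dahan et al., Phys. Rev. Lett. **76**, 4508 (1996).

[2] O. Morsch et al., Phys. Rev. Lett. **87**, 140402 (2001).

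[3] R.G. Scott, A.M. Martin, T.M. Fromhold, S. Bujkiewicz, F.W. Sheard, and M. Leadbeater, Phys. Rev. Lett. **90**, 110404 (2003); cond-mat/0206543.

[4] R.G. Scott et al., Phys. Rev. A **69**, 033605 (2004).

[5] R. Zhang, R.E. Sapiro, R.R. Mhaskar, and G. Raithel, arXiv:0806.4893.

[6] B. Wu and Q. Niu, Phys. Rev. A **64**, 061603 (2001).

[7] M. Modugno, C. Tozzo, and F. Dalfovo, cond-mat/0405653.

[8] K.-P. Marzlin and V.I. Yukalov, cond-mat/0505729; A.J. Ferris et al., arXiv:0706.2744; S. Choudhury and E.J. Mueller, arXiv:1410.4576.

[9] Y. Zheng, M. Koštrun, and J. Javanainen, Phys. Rev. Lett. **93**, 230401 (2004); A.R. Kolovsky, cond-mat/0412195.

[10] C. Sparber, arXiv:1411.0335; Z. Gang and P. Grech, arXiv:1508.02351; S. Bachmann and S. Schraven, arXiv:2611.02231.

[11] S. Middelkamp et al., Phys. Rev. A **82**, 013646 (2010). For vortices in narrow waveguides, see J. Brand and W.P. Reinhardt, Phys. Rev. A **65**, 043612 (2002).

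[12] A.I. Neishtadt, Differ. Equ. **23**, 1385 (1987); J.R. Cary, D.F. Escande, and J.L. Tennyson, Phys. Rev. A **34**, 4256 (1986); A.P. Itin and P. Törmä, Phys. Rev. A **79**, 055602 (2009).

[13] M.S.P. Eastham, *The Spectral Theory of Periodic Differential Equations* (Scottish Academic Press, 1973).

[14] J.R. Schrieffer and P.A. Wolff, Phys. Rev. **149**, 491 (1966).

[15] V.I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed. (Springer, 1989), Sec. 52.

[16] H. Brezis and T. Gallouët, Nonlinear Anal. **4**, 677 (1980).
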